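\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Vol}{\operatorname{Vol}_{\log}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Quantum indices of real hypersurfaces}
\author{Claude}
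\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mikhalkin showed that the signed area enclosed by the logarithmic image of a real plane curve of type I is a half-integer multiple of $\pi^2$, provided that the curve meets the toric boundary at real or purely imaginary points. We extend this to nondegenerate real hypersurfaces $X^\circ\subset(\CC^\times)^n$, for every $n$. The oriented real locus defines a class $[Z]\in H_{n-1}(X^\circ;\Q)$, and ``type I'' means that $[Z]$ is a combination of the small tori around the flags at infinity. For even $n$, under Mikhalkin's boundary condition, the enclosed volume is then $k\pi^n$, where $\pm 2k$ is the degree of the real logarithmic Gauss map. For odd $n$ quantization fails, and the volume is a sum of logarithms of Parshin symbols. We also prove a converse: if the Newton polytope is normal, the volume is locally constant in the coefficients exactly when $[Z]=0$. Real stable polynomials give open sets of examples in every dimension and multidegree.
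\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Draw the real line $1+x_1+x_2=0$ in the coordinates $(\log|x_1|,\log|x_2|)$. One sees three arcs, and the unbounded region between them has area $\pi^2/2$ (see \cite{Pa}). Mikhalkin \cite{M1} found the general law behind this number. Suppose that a real curve in a toric surface is of type I, that is, its real locus cuts its complex locus into two halves. Orient the real locus as the boundary of one half. If the curve meets the toric boundary only at points with real or purely imaginary coordinate, then the signed area enclosed by its logarithmic image is
$$k\pi^2,\qquad k\in\tfrac12\Z .$$
The number $k$ is the \textit{quantum index} of the curve. It is the quantity by which \cite{M1} refines the count of real rational curves.

Is there such a law for the volume enclosed by a real hypersurface? The purpose of this text is to answer this question. The proof for curves has two ingredients:

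\begin{enumerate}[(i)]
\item The real locus bounds a half of the complex curve.
\item On that half, the area forms pulled back by the logarithm and by the argument are equal.
\end{enumerate}

Neither is available for a hypersurface in a torus of dimension $n>2$. The real locus has codimension $n-1$ in the complex locus, so it separates nothing. The two volume forms are no longer equal. In addition, the toric boundary now cuts the real locus along a complicated stratified set.

Our setting is as follows. Let $P$ be a nondegenerate real Laurent polynomial in $n$ variables, with Newton polytope $\Delta$. Let $X^\circ\subset(\CC^\times)^n$ be its zero set, $X$ the closure of $X^\circ$ in the toric variety of $\Delta$, and suppose that the real locus $\R X$ is oriented. The logarithmic image of $\R X$ encloses a finite signed volume $\Vol(\R X)$.

Where $\R X$ crosses a boundary divisor, we go around the divisor along both complex half-circles, each with weight $\frac12$. This produces a class $[Z]\in H_{n-1}(X^\circ;\Q)$. The same group contains some purely local classes. Each root $c_p$ of an edge polynomial of $P$ is a point $p$ of $X$ at which $n-1$ boundary divisors meet, and around it there is a small torus $\tau_p$. We say that $X$ is \textit{of type I} if
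$$[Z]=\sum_p q_p[\tau_p]\qquad\text{for some } q_p\in\Q .$$
For curves with real points this is the classical notion. Theorem \ref{thm:main} and corollary \ref{cor:index} give the following.

\begin{theorem*}
Let $X$ be of type I.
\begin{enumerate}
\item Let $n$ be even, and let every $c_p$ be real or purely imaginary. Then $\Vol(\R X)=k\pi^n$, where $(-1)^{n/2}\,2k$ is the degree of the logarithmic Gauss map $\R X\to\R\PP^{n-1}$. In particular $2k$ is an integer, $|2k|\le n!\vol(\Delta)$, and $2k\equiv n!\vol(\Delta) \pmod 2$.
\item Let $n$ be odd. Then $\Vol(\R X)=(2\pi i)^{n-1}\sum_p q_p\log|c_p|$.
\end{enumerate}
\end{theorem*}

\begin{remark*}
For even $n$ we also compute the correction caused by roots $c_p$ which are neither real nor purely imaginary. For odd $n$ the right-hand side does vary continuously in examples, even when all the $c_p$ are real (corollary \ref{cor:stable}).
\end{remark*}

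The class $[Z]$ is forced on us by the question. When $\Delta$ is a normal polytope, theorem \ref{thm:converse} says that $\Vol(\R X)$ is unchanged by all small real perturbations of $P$ if and only if $[Z]=0$. Otherwise it is a non-constant analytic function of the coefficients.

We treat only smooth hypersurfaces which are transversal to the toric boundary, whereas for $n=2$ Mikhalkin also allows singular curves. We do not consider enumerative applications.

\subsection{Relation to earlier work}

For $n=2$, the quantization, the bound, the congruence and the connection with the logarithmic rotation number are all due to Mikhalkin \cite{M1}. So is the idea, which we use, of reading the answer from the degree of the argument map taken modulo $\pi$. Blomme \cite{Bl} extended quantum indices to curves in toric varieties of higher dimension. For varieties of half the dimension of the torus, ingredient (ii) survives, and it is used in \cite{M2} to bound volumes of amoebas. We know of no earlier quantization theorem for real hypersurfaces with $n>2$.

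The logarithmic Gauss map was introduced by Kapranov \cite{Ka}. Hypersurfaces for which it is totally real are studied in \cite{BMRS}, where it is shown that this analog of simple Harnack curves is very restrictive in higher dimension. The condition of type I is satisfied much more often.

Integrals of $d\log x_1\wedge\dots\wedge d\log x_n$ over chains with boundary on $X^\circ$ compute the regulator of the Milnor symbol $\{x_1,\dots,x_n\}$; see \cite{DK}. From this point of view, lemma \ref{lem:limit} identifies $\Vol(\R X)$ as a period of the regulator. The numbers $c_p$ are, up to sign and inversion, the Parshin symbols of $x_1,\dots,x_n$ at the flags of boundary strata (compare \cite{So}). Our proofs do not depend on these interpretations. The proof of the converse uses the standard method of differentiating periods with respect to the coefficients, as in \cite{Ba}.

\subsection{Organization}

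In section \ref{sec:statements} we state the general volume formula and its converse, and then specialize the formula to curves, hyperplanes and stable polynomials. In section \ref{sec:proof} we construct the cycle $Z$ and prove the two theorems. Section \ref{sec:calc} computes $[Z]$ in the examples. The two analytic estimates are postponed to appendices \ref{app:A} and \ref{app:B}.

\subsection{Notations}

Throughout, $n\ge2$ and $d=n-1$.

\begin{itemize}
\item $T=(\CC^\times)^n$ has coordinates $x_j=e^{u_j+i\theta_j}$, and $U=(\R/2\pi\Z)^n$ is its compact torus. We put
$$du=du_1\wedge\dots\wedge du_n,\quad d\theta=d\theta_1\wedge\dots\wedge d\theta_n,\quad \Omega=d\log x_1\wedge\dots\wedge d\log x_n .$$

\item $Y$ is a smooth projective toric variety with torus $T$. Its boundary divisors are $D_1,D_2,\dots$, and $\lambda_j\in\Z^n$ is the primitive cocharacter belonging to $D_j$. A \textit{chart} is one of the standard open sets $\CC^n\subset Y$. Its coordinates $y_1,\dots,y_n$ are monomials in the $x_j$. When working in a chart, we number the divisors so that $D_j=\{y_j=0\}$.

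\item $N=Y/U$ is a manifold with corners, with local coordinates $|y_j|$. It is homeomorphic to a closed ball, and its interior is $\R^n$, with coordinates $u_j$.

\item Homology has rational coefficients. Chains are rational combinations of Lipschitz simplices, and two chains are identified if they define the same current. Thus an $n$-chain in an oriented $n$-manifold is described by its \textit{density}, a function defined almost everywhere.
\end{itemize}

\section{Statements}\label{sec:statements}

\subsection{The general volume formula}

We fix the following data.

\begin{enumerate}
\item An $n$-dimensional lattice polytope $\Delta$, whose toric variety $Y$ is smooth.
\item A real Laurent polynomial $P$ with Newton polytope $\Delta$ which is \textit{nondegenerate}. This means that the divisor $X\subset Y$ which it defines is smooth and transversal to all the orbits of $T$. We put $X^\circ=X\cap T$.
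\item An orientation of the closed manifold $\R X$.
\end{enumerate}

In a chart, $X$ is defined by a real polynomial $\tilde P(y)$, the quotient of $P$ by a monomial.

Let $\ell:\R X\to N$ be the projection. On $\R X\cap T$ it is the map $(\log|x_1|,\dots,\log|x_n|)$. For $u\in\R^n\setminus\ell(\R X)$, let $\nu(u)\in\Z$ be the winding number of $\ell$ around $u$. The \textit{logarithmic volume} is
$$\Vol(\R X)=\int_{\R^n}\nu(u)\,du .$$
This integral converges absolutely, by lemma \ref{lem:converge}.

The \textit{logarithmic Gauss map} is
$$G=\Big[x_1\frac{\partial P}{\partial x_1}:\dots:x_n\frac{\partial P}{\partial x_n}\Big].$$
By nondegeneracy it extends to a morphism $X\to\PP^{d}$. For even $n$ we orient $\R\PP^{d}$ as a quotient of the boundary of the unit ball, and write $\deg_\R G$ for the degree of $G:\R X\to\R\PP^{d}$.

A \textit{corner} is a point $p\in X$ which lies on a one-dimensional orbit. This orbit corresponds to an edge of $\Delta$. Choose a primitive character $\chi_p$ parallel to the edge, and put
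$$c_p=\chi_p(p)\in\CC^\times .$$
If $c_p$ is not real, let $\alpha_p\in(0,\pi)$ be its argument modulo $\pi$. The equations of the $d$ boundary divisors through $p$ are local coordinates on $X$. Fixing their absolute values defines a small $d$-torus $\tau_p\subset X^\circ$. We orient it by the form $\omega$ in their arguments for which $d\arg\chi_p\wedge\omega=d\theta$. Replacing $\chi_p$ by its inverse inverts $c_p$ and reverses $\tau_p$, and the formulas below are unaffected.

In subsection \ref{ss:Z} we construct a class $[Z]\in H_d(X^\circ)$, whose image in $H_d(X)$ is the class of $\R X$.

\begin{definition}
The oriented real hypersurface $X$ is \textit{of type I} if $[Z]$ is a rational combination of the classes $[\tau_p]$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $[Z]=\sum_p q_p[\tau_p]$, with $q_p\in\Q$.
\begin{enumerate}
\item If $n$ is even, then
$$\Vol(\R X)=(-1)^{n/2}\Big(\frac{\pi^n}{2}\deg_\R G+(2\pi)^{d}\sum_{p\notin\R X}q_p\big(\alpha_p-\tfrac{\pi}{2}\big)\Big).$$
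\item If $n$ is odd, then
$$\Vol(\R X)=(2\pi i)^{d}\sum_p q_p\log|c_p| .$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:index}
Let $n$ be even, let $X$ be of type I, and let every $c_p$ be real or purely imaginary. Then $\Vol(\R X)=k\pi^n$ with $2k=(-1)^{n/2}\deg_\R G$. Moreover,
$$|2k|\le n!\vol(\Delta),\qquad 2k\equiv n!\vol(\Delta)\pmod 2 .$$
\end{corollary}

\begin{proof}
Every $\alpha_p$ equals $\pi/2$, which gives the formula. The map $G$ is defined by sections of $\mathcal{O}_Y(X)$ with no common zero on $X$. Hence its complex degree is the self-intersection number $X^n=n!\vol(\Delta)$. A general real point has this many preimages, and the non-real ones come in pairs.
\end{proof}

We call $k$ the \textit{quantum index} of $X$.

To state the converse, recall that $\Delta$ is \textit{normal} if, for every $r\ge1$, each lattice point of $r\Delta$ is a sum of $r$ lattice points of $\Delta$. Boxes and multiples of the standard simplex are normal. A small real perturbation of the coefficients of $P$, within $\Delta$, moves $\R X$ by an isotopy. So $\Vol$ is a function on a neighborhood of $P$.

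\begin{theorem}\label{thm:converse}
The function $\Vol$ is real analytic near $P$. If $[Z]=0$, it is constant near $P$. If $\Delta$ is normal and $\Vol$ is constant near $P$, then $[Z]=0$.
\end{theorem}

By theorem \ref{thm:main}, the constant value is $(-1)^{n/2}\frac{\pi^n}{2}\deg_\R G$ for even $n$, and $0$ for odd $n$.

\subsection{Concrete volume formulas}\label{ss:concrete}

Each claim below describes $[Z]$ for a class of hypersurfaces, and theorem \ref{thm:main} turns it into a volume formula. The proofs are in section \ref{sec:calc}.

\subsubsection{The case $n=2$}

Choose the $\chi_p$ so that each $\tau_p$ is the positive loop around $p$.

\begin{claim}\label{cl:curves}
A curve with $\R X\neq\emptyset$ is of type I if and only if $\R X$ is the oriented boundary of a component $S$ of $X\setminus\R X$. In that case one can take $q_p=1$ for $p\in S$, and $q_p=0$ for the other non-real corners.
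\end{claim}

For nondegenerate curves, we obtain Mikhalkin's theorem in the following form.

\begin{corollary}
$$\Vol(\R X)=-\frac{\pi^2}{2}\deg_\R G-2\pi\sum_{p\in S}\big(\alpha_p-\tfrac\pi2\big).$$
\end{corollary}

\subsubsection{The case of general $n$}

\paragraph{Hyperplanes.}

Let $n$ be even, $Y=\PP^n$ and $P=1+x_1+\dots+x_n$. Then $\R X=\R\PP^{d}$ is orientable.

\begin{claim}\label{cl:hyperplane}
The hyperplane is of type I.
\end{claim}

All the corners are real, and $G$ is a linear isomorphism. So the example with which we started generalizes as follows.

\begin{corollary}
For even $n$, the real hyperplane has logarithmic volume $\pm\pi^n/2$.
\end{corollary}

In particular, the bound in corollary \ref{cor:index} is attained in every even dimension.

\paragraph{Stable polynomials.}

Let $\Delta=\prod_j[0,m_j]$ with all $m_j\ge1$, so that $Y=(\PP^1)^n$. Let $\HH$ be the open upper half-plane. The real polynomial $P$ is \textit{stable} if it has no zero in $\HH^n$ (see \cite{BB}). On each factor $\PP^1$ we use the coordinates $t_j=x_j$ and $t_j=-1/x_j$, both of which preserve $\HH$. We call a stable $P$ \textit{strictly stable} if no derivative $\partial\tilde P/\partial t_j$ vanishes anywhere on $\R X$.

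For $\epsilon\in\{0,1\}^n$, let $a_\epsilon$ be the coefficient of $\prod_j x_j^{\epsilon_jm_j}$ in $P$, and put $|\epsilon|=\sum_j\epsilon_j$. The edges of $\Delta$ parallel to the first axis are indexed in the same way by $e\in\{0,1\}^{n-1}$. For the corners on them we take $\chi_p=x_1$.

\begin{claim}\label{cl:stable}
Let $P$ be stable and nondegenerate. Then $\R X$ has a natural orientation, for which $X$ is of type I. More precisely, $[Z]=0$ if $n$ is even, and
$$[Z]=\pm\,2^{-d}\sum_e(-1)^{|e|}\sum_{p\text{ on }e}[\tau_p]$$
if $n$ is odd. For every $n$ and every $(m_1,\dots,m_n)$, the strictly stable nondegenerate polynomials include a non-empty open set of real polynomials.
\end{claim}

\begin{corollary}\label{cor:stable}
Let $P$ be stable and nondegenerate.
\begin{enumerate}
\item If $n$ is odd, then $\Vol(\R X)=\pm\,\pi^{n-1}\sum_\epsilon(-1)^{|\epsilon|}\log|a_\epsilon|$.
\item If $n$ is even, then $\Vol(\R X)=k\pi^n$ with $k\in\Z$. If $P$ is strictly stable, then
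$$k=\pm\sum_e(-1)^{|e|}\,b_e,$$
where $b_e$ is the number of positive roots of the polynomial of the edge $e$.
\end{enumerate}
\end{corollary}

\section{Construction of $Z$ and proof of the volume formula}\label{sec:proof}

\subsection{Construction of $Z$}\label{ss:Z}

Let $Y^{\log}=N\times U$. The natural map $Y^{\log}\to Y$ is the real oriented blow-up along the boundary divisors: in a chart, it is the passage to the polar coordinates $(|y_j|,\arg y_j)$. The group $U$ acts on $Y^{\log}$, and the forms $d\theta_j$ are smooth on it.

Let $X^{\log}$ be the preimage of $X$. Suppose that a point of $X$ lies on the divisors $D_j$, $j\in J$, and on no others. By transversality $|J|\le d$, and the functions $y_J=(y_j)_{j\in J}$ are part of a system of local coordinates on $X$. Therefore $X^{\log}$ is a compact manifold with corners, with interior $X^\circ$, and $H_*(X^{\log})=H_*(X^\circ)$. From now on we represent $[\tau_p]$ by the fiber of $X^{\log}$ over $p$, and denote this fiber by $\tau_p$.

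In the blow-up $[0,\infty)\times\R/2\pi\Z$ of $\CC$ at the origin, consider the locally finite cycle
$$z=\R_-+\tfrac12(a_++a_-)+\R_+ .$$
Here $\R_\pm$ are the two real half-axes, oriented as parts of $\R$. The arcs $a_\pm$ are the two half-circles over the origin, both running from the angle $\pi$ to the angle $0$. Complex conjugation preserves $z$. The rotation by $\pi$ takes $a_\pm$ to $-a_\mp$, and $z$ to $-z$.

Near a point of $\R X$, complete $y_J$ to a system $(y_J,y')$ of real local coordinates on $X$, and put
$$Z=\pm\,z^J\times\R^{d-|J|}.$$
The sign is $+$ if the coordinates are positively oriented on $\R X$, and $-$ otherwise. A change of coordinates permutes the $y_j$ and multiplies them by real units. Over $\R X$ it thus rotates each normal circle by $0$ or by $\pi$. By the symmetry of $z$, the local chains agree on overlaps. We obtain a $d$-cycle $Z$ in $X^{\log}$. It is invariant under conjugation, and its image in $X$ is $\R X$.

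Sorting the pieces of $Z$ by the orbit over which they lie, we write
\begin{equation}\label{eq:split}
Z=\hat R+\sum_{J\neq\emptyset}Z_J .
\end{equation}
Here $\hat R$ is $\R X$ cut open along the boundary divisors, and $Z_J$ lies over $\bigcap_{j\in J}D_j$.

\begin{lemma}\label{lem:flip}
For $j\in J$, the element $\lambda_j(-1)\in U$ takes $Z_J$ to $-Z_J$, and preserves each fiber of $Y^{\log}\to Y$ over $D_j$.
\end{lemma}

\begin{proof}
This element fixes $D_j$ pointwise, and rotates its normal circle by $\pi$. The corresponding factor of $Z_J$ is $\frac12(a_++a_-)$, which changes sign.
\end{proof}

\subsection{Proof of the volume formula}

\subsubsection{An application of Stokes' theorem}

Write $\Omega=\sum_{r=0}^n\Omega_r$, where $\Omega_r$ has degree $r$ in the $du_j$. Thus $\Omega_0=i^nd\theta$ and $\Omega_n=du$. Let $E=\sum_j u_j\,\partial/\partial u_j$, and put
$$\beta=\sum_{r=1}^n\frac1r\,\iota_E\Omega_r .$$
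This is a $U$-invariant $d$-form on $T$, whose coefficients are linear in $u$. By Cartan's formula $d\beta=\Omega-i^nd\theta$. The holomorphic $n$-form $\Omega$ vanishes on $X^\circ$, so
\begin{equation}\label{eq:dbeta}
d\beta=-i^n\,d\theta\qquad\text{on }X^\circ .
\end{equation}

The form $\beta$ does not extend to $X^{\log}$. In appendix \ref{app:B} we construct a smooth flow $\phi_t$ on $X^{\log}$, defined for small $t\ge0$, with $\phi_t(X^{\log})\subset X^\circ$ for $t>0$. By lemma \ref{lem:limit},
\begin{equation}\label{eq:limits}
\lim_{t\to0}\int_Z\phi_t^*\beta=\Vol(\R X),\qquad
\lim_{t\to0}\int_{\tau_p}\phi_t^*\beta=(2\pi i)^d\log|c_p| .
\end{equation}

Choose an $n$-chain $\Gamma$ in $X^{\log}$ with $\partial\Gamma=Z-\sum_pq_p\tau_p$. We apply Stokes' theorem to $\phi_t^*\beta$ on $\Gamma$, use \eqref{eq:dbeta}, and let $t\to0$. As $d\theta$ is smooth on $X^{\log}$, the result is
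\begin{equation}\label{eq:stokes}
\Vol(\R X)=(2\pi i)^d\sum_pq_p\log|c_p|-i^n\int_\Gamma d\theta .
\end{equation}
For odd $n$, the real part of \eqref{eq:stokes} is part (2) of theorem \ref{thm:main}.

For the rest of the proof, $n$ is even. Choose $\chi_{\bar p}=\chi_p$. Conjugation fixes $Z$, and takes $\tau_p$ to $-\tau_{\bar p}$, because $d$ is odd. So we may replace $q_p$ by $\frac12(q_p-q_{\bar p})$. This does not change the formula to be proved, since $\alpha_{\bar p}=\pi-\alpha_p$. Hence we may assume that
$$q_p=0\quad\text{for every real corner }p .$$
We choose $\Gamma$ for these $q_p$. The real part of \eqref{eq:stokes} reads
\begin{equation}\label{eq:even}
\Vol(\R X)=-(-1)^{n/2}\int_\Gamma d\theta .
\end{equation}

\subsubsection{The argument map}

Let $U'=(\R/\pi\Z)^n$, and let $\Theta:X^{\log}\to U'$ be the argument modulo $\pi$. Then $\Theta^{-1}(0)$ is the support of $\hat R$. Let $\kappa$ be the density of $\Theta_*\Gamma$, so that
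$$\int_\Gamma d\theta=\int_{U'}\kappa\,d\theta .$$

We have $\Theta_*Z=0$. Indeed, $\Theta$ is constant on $\hat R$. It is also unchanged by $\lambda_j(-1)$, so $\Theta_*Z_J=-\Theta_*Z_J$ by lemma \ref{lem:flip}.

Let $p$ be a non-real corner, and let $\psi_p:U'\to\R/\pi\Z$ be the argument of $\chi_p$. The torus $\tau_p$ covers the coset $L_p=\{\psi_p=\alpha_p\}$ with degree $2^d$. Therefore
$$\partial(\Theta_*\Gamma)=-2^d\sum_pq_pL_p .$$
Consider the function
$$\sigma_p=\Big\{\frac{\psi_p-\alpha_p}{\pi}\Big\}-\frac12$$
on $U'$, where the braces denote the fractional part. It has mean zero, it drops by $1$ across $L_p$, and elsewhere its differential is constant. So the chain with density $\sigma_p$ has boundary $L_p$, plus a translation-invariant current.

It follows that the distributional differential of $\kappa+2^d\sum_p q_p\sigma_p$ is translation-invariant. On a torus this forces the function to be a constant, say $\kappa_0$. Thus
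\begin{equation}\label{eq:kappa}
\kappa=\kappa_0-2^d\sum_pq_p\sigma_p,\qquad \int_\Gamma d\theta=\pi^n\kappa_0 .
\end{equation}
To find $\kappa_0$, it is enough to know $\kappa$ near one point.

\subsubsection{The density near the origin}

\begin{lemma}\label{lem:origin}
Almost everywhere in a neighborhood of $0\in U'$, we have $\kappa=-\frac12\deg_\R G$.
\end{lemma}

\begin{proof}
We know nothing about the position of $\Gamma$. So we deform $\Theta$ to a map which omits the value $0$ on all of $X^{\log}$, and count what the boundary of $\Gamma$ sweeps out during the deformation.

\textit{(a)} In a chart, $G$ is represented by the vector $g=(x_j\,\partial\tilde P/\partial x_j)_j$, which is nowhere zero on $X$. The monomial $P/\tilde P$ has constant sign on each real orthant. Hence the normalized vector $(x_j\,\partial P/\partial x_j)_j$ extends continuously to $\hat R$, and lifts $G$ to the unit sphere of $\R^n$.

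Extend $G|_{\R X}$ to a smooth map $G'$ from a neighborhood of $\R X$ in $X$ to $\R\PP^d$. For small $\delta$, the lift extends to a lift of $G'$ on the neighborhood $O=\{|\Theta|<\delta\}$ of $\hat R$ in $X^{\log}$. Shrinking $\delta$ and using a cut-off function, we get a smooth map $v:X^{\log}\to\R^n$ with the following property. On $O$, the vector $v$ is a unit vector spanning the line $G'$. In particular, on $O$ it depends, up to sign, only on the image point in $X$.

\textit{(b)} Put $H(s,w)=\Theta(w)+s\,v(w)\in U'$. We claim that $H(s,\cdot)$ omits $0$ for all small $s\neq0$.

If not, there are $s_r\to0$, $s_r\neq0$, and $w_r\to w$ with $H(s_r,w_r)=0$. Then $\Theta(w)=0$, so $w\in\hat R$. The translate $w_r'=e^{is_rv(w_r)}w_r$ has all its arguments in $\pi\Z$, and so lies over a real point of $Y$. In a chart around $w$, the number
$$\tilde P(w'_r)=is_r\,\langle g(w_r),v(w_r)\rangle+O(s_r^2)$$
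is therefore real. Divide by $s_r$, take imaginary parts and pass to the limit. Since $g(w)$ is real, we get $\langle g(w),v(w)\rangle=0$. This is impossible, as $g(w)$ is a non-zero multiple of $v(w)$.

\textit{(c)} Fix a small $\eta>0$. Let $I_\pm$ be the segment running from $0$ to $\pm\eta$. An $(n+1)$-chain in $U'$ is zero, so
$$0=H_*\partial(I_\pm\times\Gamma)=H(\pm\eta,\cdot)_*\Gamma-\Theta_*\Gamma-H_*(I_\pm\times\partial\Gamma).$$
By \textit{(b)}, the first term on the right vanishes near $0$. The chains $H_*(I_\pm\times\tau_p)$, for non-real $p$, also vanish near $0$, because $0\notin L_p$ and $\eta$ is small. Adding the two identities, we find that near $0$
$$2\,\Theta_*\Gamma=-H_*(I\times Z),\qquad I=I_++I_- .$$
Note that the chain $I$ is invariant under $s\mapsto-s$. Also, since $\eta$ is small, only the part of $Z$ inside $O$ contributes near $0$.

\textit{(d)} The terms $Z_J$ of \eqref{eq:split} contribute nothing. To see this, choose $j\in J$ and put $\iota=\lambda_j(-1)$. On the support of $Z_J$, the map $\iota$ preserves $\Theta$, and hence $O$. Inside $O$ we have $v(\iota w)=\pm v(w)$, with a locally constant sign. With the same sign, the involution $(s,w)\mapsto(\pm s,\iota w)$ preserves $H$. By lemma \ref{lem:flip} it reverses the chain $I\times Z_J$. So the image of this chain vanishes near $0$.

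\textit{(e)} On $I\times\hat R$ we have $H(s,w)=s\,v(w)$. Let $y\in\R^n$ be small and general. In polar coordinates, the density of $H_*(I_\pm\times\hat R)$ at $y$ is the signed number of preimages of $y/|y|$ under the map $\pm v:\hat R\to S^{d}$. Both maps $\pm v$ lift $G$, and $S^d\to\R\PP^d$ preserves orientation. Each point of $\R X$ with $G=[y]$ is counted by exactly one of the two maps. So the two densities add up to $\deg_\R G$.
\end{proof}

Now $\sigma_p$ is continuous at $0$, with $\sigma_p(0)=\frac12-\alpha_p/\pi$. By \eqref{eq:kappa} and lemma \ref{lem:origin},
$$\int_\Gamma d\theta=\pi^n\kappa_0=-\frac{\pi^n}{2}\deg_\R G+(2\pi)^d\sum_{p\notin\R X}q_p\big(\tfrac\pi2-\alpha_p\big).$$
Substituting this in \eqref{eq:even} proves part (1) of theorem \ref{thm:main}. \qed

\subsection{Proof of the converse}

We prove theorem \ref{thm:converse}. Here $X$ need not be of type I.

\textit{(a)} Fix a small $t>0$. Let $C$ be the image of $[0,t]\times Z$ under the flow, so that $\partial C=\phi_tZ-Z$. By \eqref{eq:dbeta} and \eqref{eq:limits},
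\begin{equation}\label{eq:collar}
\Vol(\R X)=\int_{\phi_tZ}\beta+i^n\int_Cd\theta .
\end{equation}

Let $m\in\Delta\cap\Z^n$, and consider the family $P_s=P+sx^m$, for $s$ between $0$ and a small $\varepsilon$. The flows on the members of the family can be chosen to depend smoothly on $s$. The construction of subsection \ref{ss:Z}, with $s$ as an additional real coordinate, assembles the cycles $Z_s$ into an $n$-chain $\mathcal Z$ with $\partial\mathcal Z=Z_\varepsilon-Z_0$. In particular, the class $[Z_s]$ is locally constant in the family.

On $\mathcal Z$ the argument takes its values in finitely many cosets of subtori of dimension at most $d$. So $d\theta$ vanishes on $\mathcal Z$. Stokes' theorem on $[0,t]\times\mathcal Z$ now gives
$$\int_{C_\varepsilon}d\theta-\int_{C_0}d\theta=\int_{\phi_t\mathcal Z}d\theta .$$
Together with \eqref{eq:collar}, this yields
$$\Vol(P_\varepsilon)-\Vol(P_0)=\int_{\phi_t\mathcal Z}(d\beta+i^nd\theta)=\int_{\phi_t\mathcal Z}\Omega .$$
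On the total space $\{P+sx^m=0\}$ we have $\Omega=-ds\wedge\Res(x^m\Omega/P_s)$.

Let $a_m$ be the coefficient of $x^m$ in $P$. Let $\gamma\in H_n(T\setminus X^\circ)$ be the Leray tube over $[Z]$, oriented so that the residue formula holds with the factor $2\pi i$. We have shown that
\begin{equation}\label{eq:derivative}
\frac{\partial\Vol}{\partial a_m}=-\int_{[Z]}\Res\frac{x^m\Omega}{P}=-\frac1{2\pi i}\int_\gamma\frac{x^m\Omega}{P}.
\end{equation}
One compact cycle represents $\gamma$ for all polynomials near $P$. Hence $\Vol$ is real analytic, and it is constant near $P$ if $[Z]=0$.

\textit{(b)} Suppose that $\Vol$ is constant near $P$, and that $\Delta$ is normal. Differentiating \eqref{eq:derivative} repeatedly, we get
$$\int_\gamma\frac{x^m\Omega}{P^r}=0\qquad\text{for all } r\ge1\text{ and all } m\in r\Delta\cap\Z^n .$$
These functions $x^m/P^r$ span the coordinate ring of the smooth affine variety $Y\setminus X$. The form $\Omega$ trivializes the sheaf of $n$-forms with logarithmic poles along the toric boundary.

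On a smooth affine variety, the complex of global algebraic forms with logarithmic poles along a normal crossing divisor computes the complex cohomology of the complement of the divisor (\cite[II.3 and II.6]{De}). So the forms above span $H^n(T\setminus X^\circ;\CC)$, and $\gamma=0$. Finally, the tube map $H_d(X^\circ)\to H_n(T\setminus X^\circ)$ is injective, because its kernel is the image of $H_{n+1}(T)=0$. Thus $[Z]=0$. \qed

\section{Calculation of the class $[Z]$}\label{sec:calc}

We now prove the statements of subsection \ref{ss:concrete}.

\subsection{The case $n=2$}

\begin{proof}[Proof of claim \ref{cl:curves}]
The loops $\tau_p$ span the kernel of $H_1(X^\circ)\to H_1(X)$. So $X$ is of type I exactly when the oriented cycle $\R X$ bounds in $X$. The curve $X$ is connected, being an ample divisor. Hence $X\setminus\R X$ is either connected, or has two components which are exchanged by conjugation. The density of a chain bounded by $\R X$ is constant on each component, and jumps by one across $\R X$. Such a chain exists exactly when $\R X$ is the oriented boundary of a half $S$.

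In that case, consider the closure of $S\cap X^\circ$ in $X^{\log}$. Its boundary is $Z-\sum_{p\in S}\tau_p$, up to multiples of the circles over the real corners.
\end{proof}

\subsection{The case of general $n$}

\subsubsection{Hyperplanes}

\begin{proof}[Proof of claim \ref{cl:hyperplane}]
The variety $X^\circ$ is the complement of the hyperplanes $\{x_j=0\}$ in an affine space. By Brieskorn's theorem \cite{Br}, its cohomology ring is generated by the classes $d\log x_j$. Hence $H_d(X^\circ)\to H_d(T)$ is injective. The tori $\tau_p$ of the $n$ corners on the coordinate axes map to a basis of $H_d(T)$. So they span $H_d(X^\circ)$.
\end{proof}

\subsubsection{Stable polynomials}

\begin{proof}[Proof of claim \ref{cl:stable}]
\textit{(a)} In any system of coordinates $t_1,\dots,t_n$, the polynomial $\tilde P$ has no zero in $\HH^n$. Its restriction to an orbit is not identically zero. By Hurwitz's theorem, this restriction has no zero at which all the free coordinates lie in $\HH$. By conjugation, the same is true for the lower half-plane.

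At a point of $\R X$, no real vector with all $t$-components positive is tangent to $X$. Otherwise a real analytic arc in $X$ with this velocity would enter $\HH^n$ at small imaginary times. So the derivatives $\partial\tilde P/\partial t_j$ are all $\ge0$ or all $\le0$ at the point. We coorient $\R X$ by the vectors with positive components. Since $(\R\PP^1)^n$ is oriented, this orients $\R X$.

\textit{(b)} We have $(\PP^1)^{\log}=[0,\infty]\times S^1$. For $|s|\le\pi/2$, let $z_s$ be the sum of the following four chains in this cylinder:
\begin{itemize}
\item the ray at angle $\pi-s$, from $\infty$ to $0$;
\item half the sum of the two arcs over $0$, from the angle $\pi-s$ to the angle $s$;
\item the ray at angle $s$, from $0$ to $\infty$;
\item half the sum of the two arcs over $\infty$, from the angle $s$ to the angle $\pi-s$.
\end{itemize}
This is a family of cycles, and near $0$ and $\infty$ the cycle $z_0$ agrees with $z$. At $s=\pm\pi/2$ the rays cancel. Over each end, one arc then shrinks to a point and the other becomes the whole circle. Thus
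$$z_{\pm\pi/2}=\pm\tfrac12\,b,\qquad b=([0]-[\infty])\times S^1 .$$

Let $W$ be the $(n+1)$-chain in $Y^{\log}$ swept out by the cycles $z_s\times\dots\times z_s$. Then
$$\partial W=\big(1-(-1)^n\big)\,2^{-n}\,b^{\,n}.$$
Put $W'=0$ for even $n$, and $W'=\pm\,2^{-d}\,(\PP^1)^{\log}\times b^{\,d}$ for odd $n$. With the right sign, $W-W'$ is a cycle. It is a boundary, since $H_{n+1}(Y^{\log})=H_{n+1}(T)=0$. Therefore its intersection with the cooriented submanifold $X^{\log}$, of codimension two, is zero in $H_d(X^{\log})$.

\textit{(c)} We compute this intersection. For $s\ne0$, both rays lie in the same open half-plane. By \textit{(a)}, the chain $W$ meets $X^{\log}$ only at $s=0$. Consider a piece of $W$ over an orbit with free coordinates $t_j$, $j\notin J$. At $s=0$ the coordinate $t_j$ moves with velocity $i|t_j|$, and so
$$d\tilde P=\sum_{j\notin J}\frac{\partial\tilde P}{\partial t_j}\,dt_j+i\Big(\sum_{j\notin J}|t_j|\frac{\partial\tilde P}{\partial t_j}\Big)ds .$$
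By nondegeneracy the derivatives which appear are not all zero, and by \textit{(a)} the non-zero ones have the same sign. So the intersection is transversal. Up to one overall sign, it is oriented by the coorientation chosen in \textit{(a)}. Comparing with the local definition of $Z$, we get $W\cap X^{\log}=\pm Z$.

For odd $n$, the chain $W'$ meets $X^{\log}$ transversally in the tori $\tau_p$ of the corners on the edges $e$. Up to one overall sign, their coefficients are $2^{-d}(-1)^{|e|}$. This proves the formulas for $[Z]$.

\textit{(d)} It remains to find the open set. Let
$$Q_0=c\prod_j(x_j-\zeta)^{m_j},\qquad c\neq0,\quad \operatorname{Im}\zeta<0 .$$
Let $Q$ be a complex polynomial of the same multidegree, close to $Q_0$, and let $\bar Q$ have the conjugate coefficients. Then $Q$ has no zero on the closure of $\HH^n$ in $Y$. The function $\bar Q/Q$ is not constant, and has absolute value one on $(\R\PP^1)^n$. By the maximum principle $|\bar Q/Q|<1$ on $\HH^n$. Hence $P=Q+\bar Q$ is stable.

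On $(\R\PP^1)^n$ all the partial derivatives of $\arg Q$ are non-zero, because this is so for $Q_0$. Hence $P$ is strictly stable. The map $Q\mapsto Q+\bar Q$ is open, and the nondegenerate polynomials are open and dense.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:stable}]
For odd $n$, apply theorem \ref{thm:main}(2) and Vieta's formula
$$\prod_{p\text{ on }e}|c_p|=|a_{(0,e)}/a_{(1,e)}| .$$

For even $n$ we have $[Z]=0$, so $2k=\pm\deg_\R G$. This degree has the parity of $n!\,m_1\cdots m_n$, and so it is even.

Let $P$ be strictly stable. The real preimages of $[1:0:\dots:0]$ under $G$ are then the real corners on the edges $e$. In fact all these corners are real, by part \textit{(a)} of the previous proof. Near such a corner, $t_2,\dots,t_n$ are coordinates on $\R X$, and their orientation sign is the same at all the corners. The affine coordinates of $G$ are
$$\pm\frac{t_j}{x_1}\cdot\frac{\partial\tilde P/\partial t_j}{\partial\tilde P/\partial x_1},\qquad 2\le j\le n,$$
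with the minus sign when $t_j=-1/x_j$. The second factor is positive. So the local degree is $(-1)^{|e|}\operatorname{sign}(c_p)$, up to one overall sign. Therefore
$$\pm\deg_\R G=\sum_e(-1)^{|e|}(2b_e-m_1)=2\sum_e(-1)^{|e|}b_e .\qedhere$$
\end{proof}

\begin{remark}
Non-zero indices occur already in multidegree $(1,\dots,1)$. For $P=Q_0+\bar Q_0$, the real locus is given by $\sum_j\arg(x_j-\zeta)\equiv\alpha\pmod\pi$, where $\alpha$ depends on $c$. Choose $\zeta$ with $\varphi=\arg(-\zeta)<\pi/n$. Choose $c$ with $r\varphi<\alpha<(r+1)\varphi$, where $0\le r\le n-1$. Then $b_e=1$ if exactly $r$ of the coordinates $x_2,\dots,x_n$ vanish on $e$, and $b_e=0$ otherwise. For even $n$, the nearby nondegenerate polynomials thus have quantum index $\pm\binom{n-1}{r}$.
\end{remark}

\appendix

\section{Convergence of the logarithmic volume}\label{app:A}

Since $N$ is a ball, the cycle $\ell_*[\R X]$ bounds an $n$-chain in $N$. The density of this chain is the winding number $\nu$.

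\begin{lemma}\label{lem:converge}
$\int_{\R^n}|\nu|\,du<\infty$.
\end{lemma}

\begin{proof}
By compactness it is enough to work near a point $w\in N$. Let $J$ be the set of indices for which $|y_j|$ vanishes at $w$. The fiber $\ell^{-1}(w)$ is finite. Near each of its points, transversality lets us write $\R X$ as a graph
$$|y_m|=f(y_J,y').$$
Here $m\notin J$, the function $f$ is smooth and positive, and $y'$ denotes the remaining coordinates. The coordinates $y_m$ and $y'$ have fixed signs near the point.

The image of this graph in $N$ consists of $2^{|J|}$ sheets, with alternating orientations. Near $w$, it is the boundary of the chain with density
$$\nu_{\rm loc}=\pm\sum_{\sigma\in\{\pm1\}^J}\Big(\prod_{j\in J}\sigma_j\Big)\cdot\mathbf 1\big\{|y_m|<f(\sigma|y_J|,y')\big\}.$$
This chain has no boundary along a face $|y_j|=0$, because the terms cancel there in pairs. So the difference between $\nu$ and the sum of the $\nu_{\rm loc}$ is the density of a chain without boundary near $w$. It is therefore constant. If $J=\emptyset$, this shows that $\nu$ is bounded near $w$, and we are done. If $J\neq\emptyset$, the constant is zero, since otherwise there would be boundary along $\partial N$.

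For any $j\in J$, pair the terms of $\nu_{\rm loc}$ which differ only in $\sigma_j$. This gives
$$\int|\nu_{\rm loc}|\,d\log|y_m|\le C\min_{j\in J}|y_j|\le C\prod_{j\in J}|y_j|^{1/|J|}.$$
The right-hand side is integrable near $0$ against $\prod_{j\in J}d\log|y_j|$.
\end{proof}

\section{Pushing cycles off the boundary}\label{app:B}

Choose a $U$-invariant Hermitian metric on each $\mathcal{O}_Y(D_j)$, and let $r_j$ be the norm of the canonical section. In a chart which meets $D_j$, the function $r_j$ is $|y_j|$ times a smooth positive function. So $r_j$ is a smooth function on $N$ which defines the face belonging to $D_j$.

At any point of $X^{\log}$, the $r_j$ which vanish have independent differentials. By a partition of unity, there is a smooth vector field $\xi$ on $X^{\log}$ such that, for each $j$, we have $\xi r_j=1$ near $\{r_j=0\}$. Let $\phi_t$ be its flow, for small $t\ge0$. Then $r_j\circ\phi_t=r_j+t$ near $\{r_j=0\}$, and $\phi_t$ maps $X^{\log}$ into $X^\circ$ for $t>0$.

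\begin{lemma}\label{lem:limit}
As $t\to0$,
$$\int_Z\phi_t^*\beta\to\Vol(\R X),\qquad \int_{\tau_p}\phi_t^*\beta\to(2\pi i)^d\log|c_p| .$$
\end{lemma}

\begin{proof}
\textit{(a)} We first replace $\phi_t$ by a map which commutes with $U$, although it does not preserve $X$. Put
$$\rho_t(u)=u+\sum_j\log\Big(1+\frac t{r_j(u)}\Big)\lambda_j,\qquad \Psi_t(u,\theta)=(\rho_t(u),\theta).$$
In a chart, $\log|y_j|\circ\rho_t-\log(r_j+t)$ is a smooth function of $t\ge0$ and of the point of $N$. So for $t>0$ these formulas define smooth maps $\rho_t:N\to\R^n$ and $\Psi_t:Y^{\log}\to T$.

The function $\log|y_j|\circ\phi_t-\log(r_j+t)$ is smooth as well, and so are the arguments of $\phi_t$. Hence on $X^{\log}$
$$\phi_t=\Psi_t\cdot\exp(h_t),$$
where $h_t:X^{\log}\to\CC^n$ is jointly smooth in $t\ge0$ and the point, and $h_0=0$. In particular $h_t$ and $dh_t$ are $O(t)$.

The coefficients of $\beta$ are linear in $u$, and $\rho_t=O(|\log t|)$. So $\phi_t^*\beta-\Psi_t^*\beta$ is locally a sum of terms of the shape
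$$O\big(t|\log t|\big)\cdot\bigwedge_{j\in J'}\frac{dr_j}{r_j+t}\wedge(\text{a bounded form}),\qquad |J'|\le d,$$
where the $r_j$, $j\in J'$, vanish at the point under consideration. On each piece of $Z$ or of $\tau_p$, these $r_j$ either vanish identically or are part of a system of local coordinates. Hence the integral of the difference is $O(t|\log t|^n)$. It remains to find the limits with $\Psi_t$ in place of $\phi_t$.

\textit{(b)} The form $\Psi_t^*\beta$ is $U$-invariant. By lemma \ref{lem:flip}, its integral over each $Z_J$ is zero. On $\hat R$ the argument is locally constant, so there $\beta$ reduces to $\frac1n\iota_Edu$, which is a primitive of $du$. By Stokes' theorem in $N$,
$$\int_Z\Psi_t^*\beta=\int_{\R X}(\rho_t\circ\ell)^*\big(\tfrac1n\iota_Edu\big)=\int_{\R^n}\nu\cdot\det(d\rho_t)\,du .$$
Now
$$d\rho_t=\mathrm{id}-\sum_j\frac{t}{r_j+t}\,\lambda_j\otimes d\log r_j ,$$
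and the forms $d\log r_j$ have bounded coefficients in the coordinates $u$. So $\det(d\rho_t)$ is uniformly bounded, and tends to $1$ pointwise. By lemma \ref{lem:converge} and dominated convergence, the integral tends to $\Vol(\R X)$.

\textit{(c)} Let $p$ be a corner. Complete $y_1=\chi_p$ to a basis $y_1,\dots,y_n$ of the characters, with $\Omega=d\log y_1\wedge\dots\wedge d\log y_n$. On the torus $\Psi_t(\tau_p)$, both $u$ and $\arg y_1$ are constant. So $\beta$ restricts there to
$$\iota_E\Omega_1=i^d\log|y_1|\;d\arg y_2\wedge\dots\wedge d\arg y_n ,$$
and its integral is $(2\pi i)^d\log|y_1|$. Finally, $\chi_p$ is trivial on the cocharacters $\lambda_j$ of the divisors through $p$. Hence the value of $\log|y_1|$ on $\Psi_t(\tau_p)$ tends to $\log|c_p|$.
\end{proof}

\end{document}
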